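\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\tp}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\up}{\mathord{\uparrow}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cf}{cf}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Tensor products for dihedral two-groups]{Decompositions and Loewy series of tensor products of modules of a dihedral two-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Darp\"o and Gill found the Loewy length of the tensor product of any two modules of a dihedral $2$-group in characteristic $2$. We determine its whole Loewy series. This follows from combinatorial rules which decompose $M\tp N$ into indecomposables when $M$ is arbitrary and $N$ lies in a family containing the odd-dimensional uniserial modules and the radical quotients of the regular module. We also decompose all products of two modules which are uniserial strings or bands with simple top and legs of equal length, and we give a closed formula for the Loewy length of a product with any number of factors.
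\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $2$. Ringel \cite{Ri} classified the indecomposable modules of the dihedral $2$-groups over $k$, and the Clebsch--Gordan problem asks how their tensor products decompose. For the Klein four-group the answer is due to Conlon \cite{Co}. For the larger groups the information is partial. Archer \cite{Ar} studied the group formed by the odd-dimensional indecomposables, and Carlson and Th\'evenaz \cite{CT} determined the Dade group; in both groups one keeps only the odd-dimensional summand of a product. Craven \cite{Cr} counted string summands and studied algebraic modules. The work closest to ours is that of Darp\"o and Gill, who computed the Loewy length of every product of two modules \cite[Proposition~5 and Theorem~8]{DG}. In \cite{DG2} they decomposed the products of two modules induced from the rotation subgroup.

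In this article the main theorem of \cite{DG} is improved in three ways. First, we find all radical and socle layers of $M\tp N$, for arbitrary $M$ and $N$. Second, we obtain the full direct sum decomposition for two large classes of pairs, in one of which $M$ is unrestricted. Both results take the form of explicit recursions on words. Third, we give a closed formula for the Loewy length with any number of factors. We do not solve the general Clebsch--Gordan problem; for example, some products involving a band with two legs of different lengths are not decomposed here.

Let $G=\langle\sigma,\tau\mid\sigma^2=\tau^2=1\rangle$, and put $g=\sigma\tau$, $X=1+\sigma$, $Y=1+\tau$. We work over $\Lambda=k\langle\!\langle X,Y\rangle\!\rangle/(X^2,Y^2)$, whose radical is denoted by $J$. Modules are finite dimensional unless otherwise indicated, and $G$ acts diagonally on tensor products. Let $A_t$ and $B_t$ be the non-zero monomials of degree $t$ with rightmost letter $Y$ and $X$ respectively. The element $z=XY+YX=g+g^{-1}$ is central. Throughout, $q\ge2$ is a power of $2$, and
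\[
w=w_q=z^{q/2}=A_q+B_q=g^{-q/2}(1+g^q).
\]
Thus $F_q=\Lambda/w_q\Lambda$ is the regular module of the dihedral group of order $2q$. A module has \emph{level} $q$ if $w_q$ annihilates it. We write $M\equiv_qN$ if $M$ and $N$ are isomorphic up to summands $F_q$. The number of omitted summands can always be found from the dimensions.

A \emph{string} has a basis arranged on a line and joined by arrows labelled alternately $X$ and $Y$. Its two extreme vertices are its \emph{ends}, and the \emph{letter} of an end is the one which is not on the adjacent arrow. The trivial module $k$ has two ends, one of each letter. A string is \emph{odd} or \emph{even} according to its dimension; it is even precisely when its ends have the same letter. We record a string by the lengths of its maximal directed parts, called \emph{components}, with a bar on those pointing left. A subscript gives the letter of the left end. For instance, $U_n^Z=(n-1)_Z$, where $Z\in\{X,Y\}$, is uniserial of dimension $n$. In the notation of \cite{DG}, $U_n^X=M(A_{n-1})$.

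A \emph{band} $[a_1,\ov{a_2},\dots,\ov{a_{2s}};\varphi]_Z$ is obtained by closing such a line into a cycle, with a space $k^r$ at each vertex and isomorphisms on the arrows. The \emph{monodromy} $\varphi$ is the result of going once around from left to right. We set
\[
B(n,\rho)=[n,\ov n;\rho]_X=\Lambda/\Lambda(A_n+\rho B_n),\qquad \rho\in k^\times,
\]
so that $B(q,1)=F_q$. Ringel's theorem says that the indecomposables are the strings and the bands with non-periodic cycle and indecomposable monodromy. A cycle consisting of $m$ periods may be replaced by one period, with monodromy $(x_1,\dots,x_m)\mapsto(\varphi x_m,x_1,\dots,x_{m-1})$. We make this replacement, and decompose monodromies, without comment.

Read the directions of the arrows of a string inwards from each end. At the first difference, exactly one arrow points away from the end at which the reading began. That end is \emph{major}, and the other is \emph{minor}. For an even string the readings always differ, because of the middle arrow.

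The results are stated in Section~\ref{results}. Section~\ref{setup} presents modules by pairs of lattices, and Section~\ref{gluing} proves the gluing rule, which is the main new ingredient. Sections~\ref{balanced} and~\ref{several} contain the proofs of Theorems~\ref{balthm} and~\ref{nfold} respectively.

\section{Results}\label{results}

A \emph{marked string} is a string with a chosen subset of its two ends. Its \emph{diagram} is formed in two steps. First attach a new arrow, pointing outwards, at each unmarked end. Then, at each marked end which is not the source of an arrow, attach a component of length $0$ pointing inwards. The ends keep their letters. We regard the diagram as a graph whose \emph{edges} are the components, and write it in angle brackets. Its vertices are alternately sources and sinks, and an end is marked exactly when it is a source. The marked string is recovered by undoing the two steps. For example, the diagrams of $k$ are $\langle\ov1,1\rangle$, $\langle1\rangle$ and $\langle0,\ov0\rangle$. A band is its own diagram.

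Let $W$ be a marked string or a band of level $q$. Its \emph{shift} $W^+$ is obtained by replacing each length $a$ in the diagram by $q+a$. Its \emph{flip} $W^-$ is obtained by reversing each edge and replacing $a$ by $q-a$. Monodromies and letters of ends are kept. The leftmost arrow of a band keeps its letter in a shift and changes it in a flip. The diagrams $\langle0\rangle$ and $[0,\ov0;1]$ stand for the zero module. Both operations are applied to direct sums termwise.

A \emph{chain} of level $q$ is a non-empty line or cycle of strings of level $q$, called \emph{pieces}, carrying alternating signs. Neighbouring pieces are joined at ends with the same letter. Each of the two free ends of a line is marked or unmarked, and a cycle carries a monodromy of some size $r$; for a line, put $r=1$. A chain is \emph{glued} to a diagram as follows.
\begin{enumerate}
\item[(G1)] Attach an outward arrow at each unmarked free end. Pieces which still have no arrows are called \emph{trivial}.
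\item[(G2)] In each non-trivial piece, change the components as in a shift if the sign is $+$, and as in a flip if it is $-$.
\item[(G3)] Where two non-trivial pieces are separated by $t\ge0$ trivial ones, replace the latter by a path of edges of length $q$, directed so that sources and sinks alternate. The path has $t$ edges if exactly one of the two facing ends was a source before (G2), and $t+1$ edges otherwise. At a marked free end, apply the same rule to the $t\ge0$ outermost trivial pieces, counting the missing neighbour as a sink.
\end{enumerate}
Free ends keep their letters. In a cycle, letters and monodromy are treated as in shifts and flips. If all pieces of a line are trivial, the diagram begins with a source exactly when the first sign is $+$. A cycle of trivial pieces is treated separately. Reduce to two pieces and an indecomposable monodromy $\varphi$, measured by going from $+$ to $-$ through the $Y$-ends and back through the $X$-ends. The glued diagram is then $[q,\ov q;\varphi]_X$, except that a unipotent Jordan block $\varphi$ grows in size by one.

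Conversely, an indecomposable of level $2q$ which is neither of level $q$ nor the shift of a band is glued from a chain, which can be read off from any of its diagrams. The non-trivial pieces come from the maximal runs of edges longer than $q$ and of edges shorter than $q$, and (G3) gives the numbers of trivial pieces.

If $S$ is a string and $N$ an odd string, then
\[
S\tp N\cong(S*N)\oplus R(S,N),
\]
where $S*N$ is a string and $R(S,N)$ is a sum of bands (Lemma~\ref{ends}). We let the ends of $S$ \emph{correspond} to those of $S*N$ by letter if $S$ is odd, and major to major if $S$ is even.

\begin{thm}\label{rules}
Let $N$ be a string or a band of level $q$.
\begin{enumerate}
\item Let $W$ be a marked string or a band of level $q$, and assume that $W$ and $N$ are not two even strings with the same letter at their ends. Then
\[
W^-\tp N\equiv_q(W\tp N)^-.
\]
Here the string summand of $W\tp N$, if there is one, is marked as follows. If $N$ is odd, mark the ends corresponding to marked ends of $W$. If $W$ is odd, mark the ends whose letter is that of a marked end of $W$.
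\item If $W$ is a band of level $q$, then $W^+\tp N\equiv_q(W\tp N)^+$.
\item Let $M$ be glued from a chain of level $q$ with pieces $S_i$ and signs $\epsilon_i$. If $N$ is an odd string, then
\[
M\tp N\equiv_q M'\oplus\bigoplus_i\bigl(R(S_i,N)^{\epsilon_i}\bigr)^{\oplus r},
\]
where $M'$ is glued from the chain obtained by replacing each $S_i$ by $S_i*N$, and each end by the corresponding end. If $N$ is a band, then
\[
M\tp N\equiv_q\bigoplus_i\bigl((S_i\tp N)^{\epsilon_i}\bigr)^{\oplus r}.
\]
\end{enumerate}
\end{thm}

Part (1) is a relative form of Schanuel's lemma, analogous to the reciprocity used for cyclic groups \cite{Re}. Part (3) is what allows the order of the group to be halved when $M$ is arbitrary.

Let $\mathcal E_1=\{k\}$, and let $\mathcal E_q$ consist of the odd strings obtained from $\mathcal E_{q/2}$ by zero or more flips at level $q$, with any markings. Put $\mathcal E=\bigcup_q\mathcal E_q$. The flips in question are relative syzygies (compare \cite{Al}), and by the description of the Dade group in \cite{CT}, $\mathcal E$ consists of the odd-dimensional indecomposable endo-permutation modules. We shall not use this description.

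\begin{cor}\label{arbitrary}
The set $\mathcal E$ contains $U_n^Z$ for all odd $n$, and $\Lambda/J^t$ and its dual for all $t\ge1$. For every module $M$ and every $N\in\mathcal E$, finitely many applications of Theorem~\ref{rules} decompose $M\tp N$ into indecomposables. Together with Conlon's results for the Klein four-group, they also decompose $M\tp B(n,\rho)$ whenever $n$ is odd or $\rho=1$.
\end{cor}

\begin{proof}
The module $U_n^Z$ has diagram $\langle n\rangle_Z$, and its flip is uniserial of dimension $q-n$. The modules $\Lambda/J^t$ and $(\Lambda/J^{q-t+1})^*$ have diagrams $\langle\ov t,t\rangle$ and $\langle q-t,\ov{q-t}\rangle$, which are flips of each other. The first claim follows by induction, taking $q$ minimal with $n\le q$ or $t\le q$.

Now let $M$ have level $q$ and $N\in\mathcal E_q$. Part (1) reduces to $N\in\mathcal E_{q/2}$. If $q=2$ we are done. Otherwise parts (2) and (3), at level $q/2$, reduce to modules $M$ of level $q/2$. For $N=B(n,\rho)$, use part (1) if $q/2<n<q$, and parts (2) and (3) if $n\le q/2$. The process stops at $N=F_q$, where the product is free, or at $q=2$.
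\end{proof}

For indecomposables $W,W'$ with monodromies of sizes $r,r'$ (equal to $1$ for strings), put
\[
b(W,W')=rr'\nu+\delta .
\]
Here $\nu$ counts the identifications, preserving labelled arrows, of a finite interval in the word of $W$ which no arrow enters with a finite interval in the word of $W'$ which no arrow leaves. An interval in a cycle may wind around it. If $W,W'$ are bands on the same oriented cycle, $\delta$ is the dimension of the space of maps intertwining their monodromies; otherwise $\delta=0$. Extend $b$ additively. The theorems of Crawley-Boevey \cite{CB} and Krause \cite{Kr} say that $b(W,W')=\dim\Hom_\Lambda(W,W')$. Note that both sides are unchanged by field extension.

\begin{thm}\label{series}
Let $M$ and $N$ be arbitrary modules. For $t\ge1$, let $M_t$ be the sum of strings and bands which Corollary~\ref{arbitrary} produces for $M\tp\Lambda/J^t$. Then
\[
\dim\frac{M\tp N}{\rad^t(M\tp N)}=b(M_t,N^*),\qquad
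\dim\soc^t(M\tp N)=b((M^*)_t,N).
\]
Since $k$ is the only simple module, this determines all radical and socle layers of $M\tp N$.
\end{thm}

\begin{proof}
We have $\soc^t(M\tp N)\cong\Hom(\Lambda/J^t,M\tp N)\cong\Hom(M^*\tp\Lambda/J^t,N)$ as vector spaces. The other formula follows by duality.
\end{proof}

Call $U_n^Z$ and $B(n,\rho)$ \emph{balanced} modules of \emph{size} $n$. These are the modules to which the computations of \cite{DG} are ultimately reduced. For $n<q$, the flip of $\langle n\rangle_Z$ is $U_{q-n}^{Z'}$, with $Z'=Z$ exactly when $n$ is even. The flip of $B(n,\rho)$ is $B(q-n,\rho)$ for odd $n$, and $B(q-n,\rho^{-1})$ for even $n$.

Consider a product of two balanced modules. If the larger size is not a power of $2$, Theorem~\ref{rules}(1) lowers it, unless the factors are even strings with the same letter. If both sizes are $1$, we are in the Klein four-group. The next theorem covers all remaining cases, up to interchanging $X$ and $Y$. Hence \emph{every product of two balanced modules is decomposed}.

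\begin{thm}\label{balthm}
Let $\rho,\rho'\in k\smallsetminus\{0,1\}$.
\begin{enumerate}
\item If $N$ has level $q$ and has $e$ ends with letter $Z$, then $F_q\tp N\equiv_q0$ and $U_q^Z\tp N\equiv_q(U_q^Z)^{\oplus e}$.
\item If $N$ is a band of level $q$, then $B(q,\rho)\tp N\equiv_qN^+\oplus N^-$. For $2\le m\le q$,
\[
B(q,\rho)\tp U_m^Z\equiv_q[q+m-1,\ov q,q-m+1,\ov q;\mu]_Z,\qquad
\mu=\begin{cases}1&m\text{ even},\\ \rho&m\text{ odd},\ Z=X,\\ \rho^{-1}&m\text{ odd},\ Z=Y.\end{cases}
\]
\item Let $C=[3,\ov3,2,\ov3,3,\ov2;1]_Y$ if $q=2$, and otherwise
\[
C=[2q-1,\ov{2q-1},q,\ov2,q,\ov{2q-1},2q-1,\ov q,2,\ov q;1]_Y.
\]
Let $\Omega C$ be its flip at level $2q$. Then
\[
B(q,\rho)\tp B(q,\rho')\equiv_q
\begin{cases}
C&\text{if }\rho=\rho',\\
F_{2q}\oplus\Omega C&\text{if }\rho\rho'=1,\\
F_{2q}\oplus\bigl(B(q,\mu)\tp U^X_{q-1}\bigr)\oplus\bigl(B(q,\mu^{-1})\tp U^Y_{q-1}\bigr)&\text{otherwise},
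\end{cases}
\]
where $\mu=(1+\rho\rho')/(\rho+\rho')$.
\item Identify the subgroup $\langle\sigma,\tau\sigma\tau\rangle$ with $G$, and denote induction from it by $\up$. Then
\[
U^X_{2n}\tp U^X_{2m}\cong(U_n^X\tp U_m^X)\up\oplus(U_n^X\tp U_m^Y)\up.
\]
The recursion obtains each indecomposable summand $W$ of a product of two uniserial strings from some $U_h^Z$ or $F_h$ by a sequence of flips. The module $W\up$ is obtained from $U_{2h}^X$ or $F_{2h}$ by the same sequence with all levels doubled. At each step one marks no end, both ends, the major end or the minor end, as in the original sequence; if the two readings of a string agree, either end counts as major.
\end{enumerate}
\end{thm}

A formula for the induced module of a general string was conjectured by Zhou \cite{Zh}; part (4) does not depend on it.

\begin{ex}
The module $U_3^X$ is the flip at level $4$ of $k$ with its $Y$-end marked. Marking the $Y$-end of $U_3^X$ gives $\langle\ov1,2,\ov0\rangle_X$, with flip $\langle3,\ov2,4\rangle_X$. Hence $U_3^X\tp U_3^X\cong(3,\ov2,3)_X$, and similarly $U_3^Y\tp U_3^X\cong k\oplus F_4$. The band $[6,\ov2;\rho]_X$ is glued at level $4$ from $U_3^X$ with sign $+$ and $U_3^Y$ with sign $-$. Therefore
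\[
[6,\ov2;\rho]_X\tp U_3^X\cong[7,\ov6,7,\ov4;\rho]_X .
\]
The two products shown in \cite[Example~10]{DG} to have Loewy lengths $412$ and $413$ are
\begin{align*}
U^X_{147}\tp U^X_{267}&\cong(411,\ov{410},411)_X\oplus B(400,1)^{\oplus4}\oplus B(256,1)^{\oplus68},\\
U^X_{147}\tp U^Y_{267}&\cong(\ov{256},400,\ov{408},400,\ov{256})_X\oplus B(412,1)\oplus B(400,1)^{\oplus3}\oplus B(256,1)^{\oplus67}.
\end{align*}
\end{ex}

We turn to products with many factors. Let $M\ne0$ have Loewy length $\ell(M)=h+1$. If $h\ge1$ and $A_h=\rho B_h$ on $M$, we say that $M$ has \emph{slope} $\rho\in k\cup\{\infty\}$, where $\rho=\infty$ means $B_hM=0$. Thus $B(h,\rho)$ has slope $\rho$. Any other indecomposable has slope $\infty$ if all its longest components are $A_h$, slope $0$ if they are all $B_h$, and no slope otherwise. In a direct sum only the summands of maximal Loewy length matter. Put $d(M)=h-1$ if $M$ has slope $1$, and $d(M)=h$ otherwise. Two numbers are \emph{disjoint} if they share no binary digit $1$.

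\begin{thm}\label{nfold}
Let $M_1,\dots,M_n$ be non-zero modules and $d_i=d(M_i)$. Let $d$ be the bitwise \textup{OR} of the $d_i$, modified by setting to $1$ every digit below a position in which two of the $d_i$ have a $1$. Then $\ell(M_1\tp\cdots\tp M_n)=d+1$ if no $M_i$ has slope $1$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\sum d_i=d$;
\item[(b)] $\sum d_i=d+1$, and the unique two factors whose $d_i$ are not disjoint have a common slope;
\item[(c)] the $\lfloor d_i/2\rfloor$ are pairwise disjoint, and the factors with odd $d_i$ all have slope $0$ or all have slope $\infty$.
\end{enumerate}
In all other cases, $\ell(M_1\tp\cdots\tp M_n)=d+2$.
\end{thm}

For $n=2$, the number $d$ is $d_1\#d_2$ in the notation of \cite{DG}, and we recover the main theorem of that article by a different proof.

\begin{rmk}
A module is \emph{algebraic} if its tensor powers involve only finitely many indecomposables. It is conjectured in \cite[Section~1]{Cr} that a faithful indecomposable module of a dihedral $2$-group, not induced from a proper subgroup, is algebraic if and only if it is periodic. For $q\ge4$ and $\rho\ne1$, the module $B(q,\rho)$ of the group of order $4q$ is a counterexample. It is periodic, its syzygy being $B(q,\rho^{-1})$. The central element $\zeta=1+g^q$ acts with rank one, so the module is faithful and is not induced from a maximal subgroup. The functor $\ker\zeta/\im\zeta$ preserves sums and tensor products, and takes $B(q,\rho)$ to $U^X_{q-1}\oplus U^Y_{q-1}$. But no non-trivial odd string is algebraic \cite[Theorem~3.4]{Ar}.
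\end{rmk}

\section{Basic setup}\label{setup}

For a $\Lambda$-module $W$, not necessarily finite dimensional, put $H_Z(W)=\ker Z/\im Z$ and $H(W)=H_X(W)\oplus H_Y(W)$. The space $H_Z(W)$ records the trivial summands of the restriction to $\langle1+Z\rangle$, so $H_Z(W\tp N)=H_Z(W)\tp H_Z(N)$. For a string, $H_Z$ has the ends with letter $Z$ as a basis. For a band it is zero. This way of counting strings is also used in \cite{Cr}.

\begin{lma}\label{ends}
\begin{enumerate}
\item The endomorphisms of an even string $S$ act on $H(S)$ as $k[\eta]$, where $\eta$ sends the major end to the minor end and the minor end to zero.
\item Let $S$ be a string and $N$ an odd string. Then $S\tp N\cong(S*N)\oplus R(S,N)$ as in Section~\ref{results}. The isomorphism can be chosen to send the class of $e\tp e'$, for ends $e$ of $S$ and $e'$ of $N$ with the same letter, to the end corresponding to $e$.
\end{enumerate}
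\end{lma}

\begin{proof}
(1) Number the vertices $e_0,\dots,e_n$ from the major end, and suppose that the readings agree for exactly $i$ arrows. Then $e_0,\dots,e_i$ span a quotient and $e_n,\dots,e_{n-i}$ an isomorphic submodule. This gives an endomorphism inducing $\eta$. The endomorphism ring is local with residue field $k$, so its image in the $2\times2$ matrices is exactly $k[\eta]$.

(2) We may work over $\mathbb F_2$. As $\dim H(S\tp N)=2$, there is exactly one string summand. If $S$ is odd, each $H_Z$ has only one non-zero element, and we are done. If $S$ is even, $\eta\tp1$ is induced by an endomorphism of $S*N$. By (1), the minor class goes to the minor end. The major class goes to the major end or to the sum of the ends, and an automorphism inducing $1+\eta$ corrects the second case.
\end{proof}

We present modules by lattices, in the spirit of the theory of nodal algebras \cite{BD}. A \emph{lattice} is a finitely generated $\Lambda$-module on which $z$ is injective. If $L$ is a lattice and $N$ a module, then $L\tp N$ is a lattice, since it has a finite filtration with factors $L$. If $N$ has level $q$, then $g^q$ acts trivially on it, so
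\begin{equation}\label{wtensor}
w(L\tp N)=wL\tp N .
\end{equation}

Let $V$ be the space of series $\sum_{i\ge i_0}\lambda_iv_i$, $i_0\in\mathbb Z$. For even $i$ set $Xv_i=0$ and $Yv_i=v_{i+1}$, and for odd $i$ interchange $X$ and $Y$. The \emph{letter} of $v_i$ is the one that kills it. We have $wv_i=v_{i+q}$. If $v_i$ has letter $Z$, then $\Lambda v_i\cong P_Z:=\Lambda/\Lambda Z$, and $H(P_Z)=H_Z(P_Z)$ is spanned by the generator. In $V\oplus V$, a pair of basis vectors with different letters generates a copy of $\Lambda$, and $H(\Lambda)=0$.

\begin{lma}\label{lattices}
Every lattice $L$ is a direct sum of copies of $\Lambda$, $P_X$ and $P_Y$. Consequently $H_Z(L)$ is the image of $\ker Z$ in $L/JL$, and $L$ is free if $H(L)=0$.
\end{lma}

\begin{proof}
On $L[z^{-1}]$, the operators $XY/z$ and $YX/z$ are complementary projections onto $\ker X$ and $\ker Y$. Let $\hat L$ be the sum of the two projections of $L$. It is a $\mathbb Z/2$-graded free $k[[\pi]]$-module, where $\pi=X+Y$ is odd, and $\pi\hat L=JL$. The subspace $L/JL$ of $\hat L/\pi\hat L$ projects onto both homogeneous parts. So there is a homogeneous basis of $\hat L/\pi\hat L$, divided into single vectors and pairs of opposite degrees, such that the single vectors and the sums of the pairs span $L/JL$. Lifting this basis to $\hat L$ gives the decomposition.
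\end{proof}

A \emph{cover} of a module $W$ is a surjection $f\colon L\to W$ from a lattice such that $H(f)$ is injective. Its \emph{marking} is the image of $H(f)$.

\begin{lma}\label{covers}
Two covers of $W$ with the same marking become isomorphic over $W$ after adding free summands which are mapped to zero.
\end{lma}

\begin{proof}
Let $f$ be a cover, and let $x\in W$ satisfy $Zx=0$ and have its class in the marking. Then $x=f(y)+Zf(y')$ with $Zy=0$, so $x$ has a preimage killed by $Z$. By Lemma~\ref{lattices}, each of the two covers therefore factors through the other. Since $\Lambda$ is finite over $k[[z]]$, the Krull--Schmidt theorem applies, and each cover is the sum of a right minimal map and a zero map. The right minimal parts factor through each other, so they are isomorphic. The complements have $H=0$ by the definition of a cover, and hence are free.
\end{proof}

Every diagram gives a pair of lattices. Take a copy of $V$ for each edge $e$. In it choose a basis vector $y_{e,v}$ for each endpoint $v$ of $e$, so that the arrows from the source vector to the sink vector are those of $e$. For an edge of length $0$, take one vector with the letter of the end. The two vectors at an inner vertex then have different letters, and the vector at an end has the letter of that end. Put
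\[
x_v=\sum_{e\ni v}y_{e,v},\qquad L=\bigoplus_{v\text{ source}}\Lambda x_v,\qquad L'=\bigoplus_{v\text{ sink}}\Lambda x_v .
\]
For a cycle, tensor with $k^r$ and insert the monodromy at one place. Then $L'\subseteq L$, and $L/L'$ is the given string or band, with a generator for each source and a relation for each sink. The map $L\to L/L'$ is a cover whose marking is spanned by the marked ends. Since $w$ raises indices by $q$, the pairs of the shift and the flip are $(L,wL')$ and $(L',wL)$.

\begin{proof}[Proof of Theorem~\ref{rules}(1) and (2)]
Let $(L,L')$ be the pair of $W$, with marking $E_X\oplus E_Y$. Then $L\tp N\to W\tp N$ is a cover with marking $\bigoplus_ZE_Z\tp H_Z(N)$. By Lemma~\ref{ends}, this is the marking described in the theorem; it is zero if neither factor is odd. By Lemma~\ref{covers}, $(L\tp N,L'\tp N)$ is the sum of the pairs of the summands of $W\tp N$, up to pairs $(\Lambda,\Lambda)$. By \eqref{wtensor},
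\[
W^-\tp N=\frac{L'\tp N}{w(L\tp N)},\qquad W^+\tp N=\frac{L\tp N}{w(L'\tp N)} .
\]
A pair $(\Lambda,\Lambda)$ contributes $F_q$ to either quotient.
\end{proof}

\section{The gluing rule}\label{gluing}

Let $L'\subseteq L$ be lattices with $T=L/L'$ finite dimensional. Put
\[
\tilde L=L'+wL,\qquad T_+=\tilde L/L'=wT,\qquad T_-=\tilde L/wL .
\]
The map $\tilde L\to T_+\oplus T_-$ is surjective, with kernel $L'\cap wL$. If it is a cover, with marking $E$, we say that the pair has the \emph{triple} $(T_+,T_-,E)$.

\begin{lma}\label{triples}
The triple determines $T$ up to $\equiv_q$. If $N$ has level $q$, then $(L\tp N,L'\tp N)$ has the triple $\bigl(T_+\tp N,\,T_-\tp N,\,\bigoplus_ZE_Z\tp H_Z(N)\bigr)$.
\end{lma}

\begin{proof}
By Lemma~\ref{covers}, the triple determines $\tilde L\to T_+\oplus T_-$ up to free summands mapped to zero. The kernels of its two components are $L'$ and $wL$, and $L=w^{-1}(wL)$ inside $\tilde L[z^{-1}]$. A free summand mapped to zero adds $w^{-1}\Lambda/\Lambda\cong F_q$ to $T$. The second statement follows from \eqref{wtensor}.
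\end{proof}

If $W$ is a band of level $q$, the pairs of $W^+$ and $W^-$ have the triples $(W,0,0)$ and $(0,W,0)$. A chain also defines a triple: $T_\pm$ is the sum of the pieces with sign $\pm$, and $E$ is spanned by the marked free ends and the sums of joined ends. For a cycle, tensor with $k^r$ and insert the monodromy at one joint.

\begin{prop}\label{chain}
The pair of a glued diagram has the triple defined by the chain.
\end{prop}

\begin{proof}
Multiply the vectors $y_{e,v}$ and $x_v$ at all sources by $w$, keeping their names. The $x_v$ now generate $wL$ at the sources and $L'$ at the sinks. Call an edge \emph{long}, \emph{short} or \emph{neutral} if its length is greater than, less than or equal to $q$. Let $y_e$ be the vector $y_{e,v}$ of smaller index, and call $e$ \emph{active} at $v$ if $y_{e,v}=y_e$. A long edge is active only at its source, and a short edge only at its sink. In both cases this is the source of the corresponding component of a piece. We have $J\tilde L=\bigoplus_eJy_e$. The lattice $K=JL'\cap JwL$ consists, in the copy of $V$ belonging to $e$, of the series that begin beyond both vectors $y_{e,v}$.

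Suppose first that the diagram is not a cycle of neutral edges. Its vertices are then partitioned into \emph{gaps}, that is, maximal paths of $j\ge0$ neutral edges. The generators along a gap have the form
\[
x_i=y_i+y_{i+1}\qquad(0\le i\le j).
\]
Here $y_1,\dots,y_j$ belong to the neutral edges, $y_0$ and $y_{j+1}$ to the adjacent edges, and the letters alternate. An absent adjacent edge is counted as inactive, with vector $0$. Any monodromy can be trivialised over the gap, so we omit the factor $k^r$.

The spaces $wL/K$, $L'/K$ and $\tilde L/K$ split compatibly into contributions of two kinds. The first come from the basis vectors strictly between the two $y_{e,v}$ of an edge. These lie in $wL$ for a long edge and in $L'$ for a short one, and give the inner vertices of a component of $T_+$ or $T_-$ respectively. The second come from the gaps. A gap contributes to $wL/K$ the $x_i$ at its sources, together with $y_0$ or $y_{j+1}$ when it belongs to an inactive long edge. It contributes to $L'/K$ the $x_i$ at its sinks, together with $y_0$ or $y_{j+1}$ when it belongs to an inactive short edge.

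Up to reflection there are three cases, in each of which we define $p_0,\dots,p_s\in\tilde L$.
\begin{enumerate}
\item[(A)] Both adjacent edges are active. Put $s=j$ and $p_i=x_i$.
\item[(B)] Only the left one is active. Put $s=j+1$, $p_i=x_i$ for $i\le j$, and $p_{j+1}=y_{j+1}$.
\item[(C)] Neither is active. Put $s=j$ and $p_i=y_0+\dots+y_i$.
\end{enumerate}
The $p_i$ lie alternately in $wL$ and $L'$; in case (C) this follows from $p_{i+1}=p_{i-1}+x_i$, where $p_{-1}=0$. In cases (A) and (B), the non-zero $p_i$ form a basis of the contribution to $\tilde L/K$, and the contributions to $wL/K$ and $L'/K$ meet in zero. In case (C), put $p_{j+1}=p_j+y_{j+1}$. One contribution is spanned by $p_{j+1},p_{j-1},\dots$, and the other by $y_{j+1},p_j,p_{j-2},\dots$. They meet in the span of $p_{j+1}$, so $p_j$ and $y_{j+1}$ have the same image in $T_+\oplus T_-$.

In every case, then, $p_0$ and $p_s$ map to the extreme vertices of the adjacent components, or to zero where an edge is absent. If $s=0$, we obtain a source or a sink inside a piece, or else the deletion of the vertex attached in (G1). If $s\ge1$, the elements $p_1,\dots,p_{s-1}$ satisfy $Jp_i\subseteq K$, and give $t=s-1$ trivial summands with alternating signs. Here $j=t$ in case (B) and $j=t+1$ in the other cases, as in (G3). Thus $T_+$ and $T_-$ are the sums of the pieces.

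The subspace $\tilde L/J\tilde L$ of $\bigoplus_eky_e$ also splits over the gaps. A gap contributes the span of its $x_i$, with the vectors of inactive edges set to zero. By Lemma~\ref{lattices}, $H_Z(\tilde L)$ consists of the elements involving only vectors with letter $Z$. The contribution to $H(\tilde L)$ therefore has the following basis:
\[
\text{(A)}\ \ y_{i-1}+y_{i+1}\ (1\le i\le j);\qquad
\text{(B)}\ \ \text{the same, and }y_j;\qquad
\text{(C)}\ \ y_1,\dots,y_j .
\]
In each case these are the elements $p_{i-1}+p_i$, $1\le i\le s$. They map to the sums of joined ends and to the marked free ends, which are linearly independent. So we have a cover with the required marking. All coefficients are $1$, so the monodromy is preserved.

It remains to treat $[q,\ov q;\varphi]_X$. Modulo $J\tilde L$ we work in $k^r\oplus k^r$, the two summands having letters $X$ and $Y$. Here $wL$ is the diagonal and $L'$ is the graph of $\varphi$. Hence $\tilde L$ consists of the $(a,b)$ with $a+b\in I=\im(1+\varphi)$, and $(a,b)\mapsto(\varphi a+b,a+b)$ identifies $T_+\oplus T_-$ with $I\oplus I$. The marking consists of the vectors $(\varphi a,a)$ for $X$ and $(b,b)$ for $Y$, where $a,b\in I$. This is a cycle of two trivial pieces with monodromy $\varphi|_I$. For indecomposable $\varphi$ we have $I=k^r$, unless $\varphi$ is a unipotent Jordan block, in which case $\varphi|_I$ is the block of size $r-1$.
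\end{proof}

\begin{proof}[Proof of Theorem~\ref{rules}(3)]
By Proposition~\ref{chain} and Lemma~\ref{triples}, $M\tp N$ is presented by a pair whose triple is that of the chain tensored with $N$. If $N$ is an odd string, Lemma~\ref{ends} splits this into the triple of the chain $(S_i*N)$ and $r$ copies of the triple of each $R(S_i,N)^{\epsilon_i}$. If $N$ is a band, the marking is zero and every $S_i\tp N$ is a sum of bands. In both cases, the first statement of Lemma~\ref{triples} finishes the proof.
\end{proof}

\section{The balanced case}\label{balanced}

We prove the four parts of Theorem~\ref{balthm}.

\subsection{Parts (1) and (2)}
By Lemma~\ref{lattices}, $\Lambda\tp N$ is free, and $P_Z\tp N$ is the sum of $P_Z^{\oplus e}$ and a free lattice. Reduction modulo $w$ gives (1).

The triple of $B(q,\rho)$ has $T_+=T_-=k$, with marking spanned by $(\rho,1)$ for $X$ and $(1,1)$ for $Y$. The formula for a band $N$ is a case of Theorem~\ref{rules}(3). Tensoring with $U_m^Z$ gives a cycle of two copies of $U_m^Z$, joined sink to sink and source to source. Going from $+$ to $-$ through the sinks and back through the sources gives the stated $\mu$. Gluing this cycle proves (2).

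\subsection{Part (3)}
Let $M=B(q,\rho)$ have generator $u$. Put $s=wu$ and $c=\rho/(1+\rho)$, so that
\[
A_qu=cs,\qquad B_qu=(c+1)s,\qquad c\ne0,1 .
\]
Use primes for the same data in $M'=B(q,\rho')$. We have $M=\Lambda/\Lambda f$ with $f=A_q+cw$. The submodule $M^\dagger\subset F_{2q}$ generated by $u^\dagger=f$ is of the same kind, with $c^\dagger=c+1$. Put $\zeta=1+g^q$. Then $\zeta u=s$, $\zeta JM=0$, and $\zeta$ acts on a tensor product as $\zeta\tp1+1\tp\zeta+\zeta\tp\zeta$.

Consider the pair $(L,L')=(\Lambda\tp M',\Lambda f\tp M')$. Both lattices are free, so the long exact sequences show that the maps $H(\tilde L)\to H(T_\pm)$ are isomorphisms. The pair thus has a triple, whose marking is the graph of an isomorphism $H(T_+)\to H(T_-)$. We have $T_+=\zeta(M\tp M')$. Multiplication by $\zeta$, followed by reduction modulo $w^2$, identifies $T_-$ with $\zeta(M^\dagger\tp M')$.

Write $v(\alpha,\beta)=\alpha\,u\tp s'+\beta\,s\tp u'$, and put
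\[
p=v(1,1),\qquad a=v(c',c),\qquad b=a+p,\qquad\gamma=c+c' .
\]
Then $T_+=kp+Jv(1,0)+Jv(0,1)$, and
\[
A_qa=B_qb=0,\qquad A_qp=B_qp=\gamma\,s\tp s' .
\]
It follows that
\begin{align}
T_+&=\Lambda p\oplus\Lambda Xb\oplus\Lambda Ya\cong F_q\oplus U^X_{q-1}\oplus U^Y_{q-1}&&\text{if }\gamma\ne0,\label{generic}\\
T_+&=\Lambda p\oplus Jv(0,1)\cong(\ov{q-1},q-1)_Y\oplus(q-1,\ov{q-1})_Y&&\text{if }\gamma=0.\label{special}
\end{align}
The same holds for $T_-$, with daggers and with $\gamma^\dagger=\gamma+1$.

We claim that the isomorphism $H(T_+)\to H(T_-)$ is given by
\begin{equation}\label{joints}
\begin{aligned}
H_X:&\quad Xv(0,1)\mapsto c^{-1}Xv^\dagger(1,0),&A_{q-1}a&\mapsto(c+1)^{-1}A_{q-1}a^\dagger,\\
H_Y:&\quad Yv(0,1)\mapsto(c+1)^{-1}Yv^\dagger(1,0),&B_{q-1}b&\mapsto c^{-1}B_{q-1}b^\dagger .
\end{aligned}
\end{equation}
If $x\in L$ and $Xx\in\tilde L$, then the class of $Xx$ is sent to that of $X\zeta x$. Take $x=\zeta\tp u'$ and $x=A_{q-1}\tp A_{q-1}u'$. The images of $Xx$ in $M\tp M'$ are $Xv(0,1)$ and $A_{q-1}a+cc's\tp s'$. Both lie in $T_+$, and $s\tp s'\in XT_+$. The elements $\zeta x$ become $\zeta\tp s'$ and $\zeta A_{q-1}\tp A_{q-1}u'$. Now $Xf=cXw$, $A_{q-1}f=(c+1)A_{q-1}w$ and $\zeta\in(1+J)w$. As $\zeta$ is central in $F_{2q}$, this gives
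\[
X\zeta\in c^{-1}Xu^\dagger+J^2M^\dagger,\qquad
\zeta A_{q-1}\in(c+1)^{-1}A_{q-1}u^\dagger+ks^\dagger .
\]
The error terms contribute only elements of $XT_-$. Indeed, an element of $J^2M^\dagger$ killed by $X$ lies in $XJM^\dagger$, and $s^\dagger\tp A_{q-1}u'\in T_-$. This proves the first line of \eqref{joints}. The second follows by interchanging $X$ and $Y$, which adds $1$ to $c$ and $c'$.

Suppose that $\gamma\ne0,1$. Modulo $kp$, the elements $v(0,1)$, $v(1,0)$, $\gamma^{-1}a$ and $\gamma^{-1}b$ agree, and likewise with daggers. By \eqref{generic} and \eqref{joints}, the triple is the sum of $(F_q,F_q,0)$, a cycle of two copies of $U^X_{q-1}$, and a cycle of two copies of $U^Y_{q-1}$. Both cycles are joined sink to sink and source to source. Their monodromy, measured as in part (2), is
\[
\frac{\gamma+1}{\gamma}=\frac{1+\rho\rho'}{\rho+\rho'}=\mu .
\]
They are therefore the triples of $B(q,\mu)\tp U^X_{q-1}$ and $B(q,\mu^{-1})\tp U^Y_{q-1}$. Since $F_q^+=F_{2q}$ and $F_q^-=0$, the last case of (3) follows.

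Suppose that $\gamma=0$, that is, $\rho=\rho'$. Then $a=cp$ and $b=(c+1)p$. The strings in \eqref{special} have ends $A_{q-1}p$, $B_{q-1}p$ and $(c+1)^{-1}Xv(0,1)$, $c^{-1}Yv(0,1)$. With respect to these, and to \eqref{generic} for $T_-$, all four maps in \eqref{joints} have coefficient $1/(c(c+1))$. Apart from $(0,F_q,0)$, we obtain the cycle
\[
(q-1,\ov{q-1})_Y,\qquad(q-2)_X,\qquad(\ov{q-1},q-1)_Y,\qquad(\ov{q-2})_X
\]
with signs $+,-,+,-$ and monodromy $1$. It is glued to $C$.

Finally, let $\rho\rho'=1$. Then $M$ is the flip of $M'$ at level $2q$, and this flip fixes $F_q$. By Theorem~\ref{rules}(1), $M\tp M'$ is the sum of $\Omega C$ and copies of $F_q$ and $F_{2q}$. There is exactly one $F_{2q}$, since \eqref{generic} contains exactly one $F_q$.

\subsection{Part (4)}
The module $U_n^X\up$ is a quotient of $P_X$ of dimension $2n$, so it is $U^X_{2n}$. Conjugation by $\tau$ interchanges the generators of the subgroup, so $U^X_{2m}$ restricts to $U_m^X\oplus U_m^Y$. This gives the displayed formula. Also $U_h^Y\up\cong U_{2h}^X$ and $F_h\up\cong F_{2h}$. By induction on the sum of the sizes, it remains to see that inducing commutes with flips in the way stated.

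Induced lattices are lattices, and the element $w_q$ of the subgroup is $w_{2q}$. Moreover $H_X(W\up)=H(W)$ and $H_Y(W\up)=0$, so covers induce covers. By Green's indecomposability theorem, $W\up$ is indecomposable if $W$ is absolutely indecomposable. In particular, a string $S$ induces an even string. By Lemma~\ref{covers}, we need only identify the induced marking when exactly one end of $S$ is marked.

If the readings of $S$ differ, the construction in Lemma~\ref{ends}(1) gives a map from $S$ to itself or to its $\tau$-conjugate. It induces an endomorphism of $S\up$ which sends the class of the major end of $S$ to that of the minor end, and the latter to zero. By Lemma~\ref{ends}(1), an automorphism takes the lines spanned by these classes to those of the major and minor ends of $S\up$. If the readings agree, we obtain instead an automorphism of $S\up$ interchanging the two classes. Then neither spans the invariant line of the minor end, so an automorphism takes either to the major end. This completes the proof of Theorem~\ref{balthm}.

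\section{Products with several factors}\label{several}

Let $\cf(M)$ be the space of functions on $G$ spanned by the matrix coefficients of $M$. Then $\cf(M\tp N)$ is spanned by the products of elements of $\cf(M)$ and $\cf(N)$. Define
\[
c_j(g^y\sigma^e)=\binom yj,\qquad\varepsilon(g^y\sigma^e)=e\qquad(e=0,1).
\]
We have $\varepsilon^2=\varepsilon$, and Lucas' theorem gives $c_ic_j=c_{i\vee j}$, where $\vee$ is the bitwise OR. The functions $\varepsilon^ec_j$ are dual to the elements $(g-1)^jX^e$. These form a topological basis of $\Lambda$ adapted to the powers of $J$, as in Jennings' theorem \cite{Je}, because for $j\ge1$
\[
(g-1)^j\equiv A_j+B_j,\qquad(g-1)^{j-1}X\equiv B_j\pmod{J^{j+1}}.
\]
Give $\varepsilon^ec_j$ the degree $j+e$. The largest degree occurring in $\cf(M)$ is then $h=\ell(M)-1$.

The space $\cf(M)$ contains all functions of degree less than $h$. To see this, suppose that an element of $J^j\smallsetminus J^{j+1}$ annihilates $M$. Multiplying by suitable letters on the left and right produces annihilating elements with leading terms $A_{j+1}$ and $B_{j+1}$. Hence $J^{j+1}M=J^{j+2}M$, and $j\ge h$. Thus the annihilator of $M$ lies in $J^h$, which is the claim.

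The forms $\alpha c_h+\beta\varepsilon c_{h-1}$ in $\cf(M)$, for $h\ge1$, make up a line if $M$ has a slope $\rho$, and a plane otherwise. The line is given by $\beta/\alpha=1/(1+\rho)$. In particular, some form has $\alpha\ne0$ unless the slope is $1$.

\begin{proof}[Proof of Theorem~\ref{nfold}]
The number $d$ is the maximum of $j_1\vee\dots\vee j_n$ over $0\le j_i\le d_i$. This is clear if the $d_i$ are pairwise disjoint. Otherwise let $2^s$ be the highest shared digit. The part of the OR above this digit is at most the sum of the corresponding parts of the $d_i$, which gives the upper bound. It is attained by removing $2^s$ from one $d_i$ and setting its lower digits to $1$. By deleting repeated digits we can make the $j_i$ pairwise disjoint with sum $d$; call such a choice \emph{optimal}.

Each $\cf(M_i)$ lies in the span of the $c_j$ and $\varepsilon c_j$ with $j\le d_i$. For every $j\le d_i$ it contains a function $c_j+\beta\varepsilon c_{j-1}$, where $c_{-1}=0$. The product of such functions for an optimal choice involves $c_d$. So the Loewy length is $d+2$ if some product involves $\varepsilon c_d$, and $d+1$ otherwise.

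If $M_i$ has slope $1$, or if an optimal choice has $j_i\le d_i-2$, we may replace the $i$th factor by $\varepsilon c_{j_i}$, and the product involves $\varepsilon c_d$. Assume from now on that no slope is $1$. Products then have degree at most $\sum d_i$, which settles the case $\sum d_i=d$.

Suppose that $\sum d_i=d+1$. Then exactly two numbers, say $d_1$ and $d_2$, contain $2^s$, and no $d_i$ has a lower digit $1$. Only the forms $\alpha_ic_{d_i}+\beta_i\varepsilon c_{d_i-1}$ contribute to $\varepsilon c_d$, and its coefficient is
\[
(\alpha_1\beta_2+\alpha_2\beta_1)\,\alpha_3\cdots\alpha_n .
\]
This vanishes for all choices exactly when $M_1$ and $M_2$ have a common slope. That is condition (b), and in this case (c) implies (b).

Finally, let $\sum d_i\ge d+2$. Suppose that no optimal choice has $j_i\le d_i-2$ for any $i$. In an optimal choice, at least two indices then have $j_i=d_i-1$. None of these $j_i$ is odd, since moving its last digit to another of them would give $j_i=d_i-2$. Hence the numbers $\lfloor d_i/2\rfloor=\lfloor j_i/2\rfloor$ are pairwise disjoint. It therefore suffices to treat the case where they are, and then at least three $d_i$ are odd.

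In that case a term $c_j$ or $\varepsilon c_j$ of the $i$th factor can contribute to $\varepsilon c_d$ only if $\lfloor j/2\rfloor=\lfloor d_i/2\rfloor$. For even $d_i$ the relevant part of the factor is $\alpha_ic_{d_i}$. For odd $d_i$ it is $c_{d_i-1}f_i$, where $f_i=\lambda_i+\alpha_ic_1+\beta_i\varepsilon$ and $\lambda_i$ is arbitrary. So we must decide when no product of the $f_i$ involves $\varepsilon c_1$.

Taking all but two $f_i$ equal to $1$ shows that the ratios $\beta_i/\alpha_i$ must all have one value $\beta$. The coefficient of $\varepsilon c_1$ in $(c_1+\beta\varepsilon)^3$ is $\beta+\beta^2$, so $\beta\in\{0,1\}$, and the common slope is $\infty$ or $0$. Conversely, for such $\beta$ the function $c_1+\beta\varepsilon$ is idempotent, and all products of the $f_i$ lie in the span of this function and $1$. This gives condition (c).
\end{proof}

\end{document}
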